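\documentclass{amsart}

\usepackage{amsthm,amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\T{\mathbb{T}}
\newcommand\E{\mathbb{E}}
\renewcommand\P{\mathbb{P}}
\newcommand\Leb{\mathcal{L}}
\newcommand\Hc{\mathcal{H}}
\newcommand\ri{{\rm i}}
\renewcommand\Re{\operatorname{Re}}
\newcommand\dist{\operatorname{dist}}

\begin{document}

\title[Dimension conservation and its exceptional directions]
{Dimension conservation for plane self-similar sets and its exceptional directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We establish a sharp form of dimension conservation for self-similar sets in the plane. Let $K$ be such a set, with dense rotations and $s=\dim_H K>1$; no separation condition is assumed. For all directions $\theta$ outside a set of Hausdorff dimension $0$, the projection $\pi_\theta K$ has positive length, and the section $K\cap\pi_\theta^{-1}x$ has Hausdorff and box dimension exactly $s-1$ for almost every $x\in\pi_\theta K$. The exceptional set cannot be removed. We give strongly separated examples, of dimension arbitrarily close to $2$, which $\pi_\theta$ maps injectively onto a set of length zero for a dense $G_\delta$ set of $\theta$. On the other hand, no direction is exceptional if all the projections of $K$ have interior points and the rotation angles are equal or Lebesgue typical.
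\end{abstract}

\maketitle

\section{Introduction}

The dimensions of the projections and sections of a plane set are linked by the classical theorems of Marstrand \cite{Mar54}; see \cite{Mat95} for an account. Identify $\R^2$ with $\C$, and for $\theta\in\T=\R/2\pi\Z$ write
\[
\pi_\theta z=\Re(e^{-\ri\theta}z),\qquad K_{\theta,x}=K\cap\pi_\theta^{-1}x .
\]
Let $\Leb$ denote Lebesgue measure on $\R$. If $K$ is compact and $s=\dim_HK>1$, then for every $\theta$ we have $\dim_HK_{\theta,x}\le s-1$ for $\Leb$-almost all $x$. For almost every $\theta$ and every $\epsilon>0$,
\begin{equation}\label{weak}
\Leb\{x:\dim_HK_{\theta,x}\ge s-1-\epsilon\}>0 .
\end{equation}

Following Furstenberg \cite{Fur}, one says that $\pi_\theta$ is \emph{dimension conserving} for $K$ if, for some $\Delta\ge0$,
\begin{equation}\label{dc}
\Delta+\dim_H\{x\in\pi_\theta K:\dim_HK_{\theta,x}\ge\Delta\}\ge\dim_HK .
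\end{equation}
We work with a property that implies both \eqref{weak} and \eqref{dc}. Call $\theta$ \emph{regular} for $K$ if
\begin{equation}\label{reg}
\Leb(\pi_\theta K)>0\quad\text{and}\quad \dim_HK_{\theta,x}=s-1\ \text{ for $\Leb$-almost all }x\in\pi_\theta K,
\end{equation}
and \emph{exceptional} otherwise.

Our sets will be self-similar. Thus $K=\bigcup_{i=1}^mf_i(K)$ is the attractor of an iterated function system (IFS)
\begin{equation}\label{ifs}
\mathcal I=\{f_i=r_iO_i\cdot+a_i\}_{i=1}^m,\qquad 0<r_i<1,\quad O_i\in O(2),\quad a_i\in\C .
\end{equation}
The IFS has \emph{dense rotations} if the $O_i$ generate an infinite group. It is \emph{homogeneous} if the $f_i$ share one linear part, and it satisfies the \emph{strong separation condition} (SSC) if the sets $f_i(K)$ are disjoint.

Suppose that $\mathcal I$ has dense rotations and $s>1$. Every projection of $K$ then has dimension $1$, by Peres and Shmerkin \cite{PS}, and the projections have positive length outside a set of directions of Hausdorff dimension $0$, by Shmerkin and Solomyak \cite{SS}. Falconer and Jin \cite[Theorem 4.8]{FJ15} proved, under the open set condition, that \eqref{weak} holds for all $\epsilon>0$ outside a set of directions of Hausdorff dimension $0$. They obtained a version for all directions, with lower box dimension, when $K$ has the same projections as its convex hull. They asked whether the $\epsilon$, the exceptional directions and the convex hull condition could be removed, and whether Hausdorff dimension could replace lower box dimension. For homogeneous separated systems, Shmerkin \cite{Sh19} and Wu \cite{Wu} showed that all sections have dimension at most $s-1$, and Shmerkin asked for complementary lower bounds in the remarks after \cite[Corollary 8.3]{Sh19}.

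All directions are known to be regular in two situations. Rapaport \cite{Ra20} proved this for homogeneous systems $\{\lambda z+a_i\}$ with SSC, provided that $\lambda$ avoids a certain set of dimension $0$. Jin and Sahlsten \cite{JS2} proved it when the rotation angles satisfy a simultaneous Diophantine condition with exponent $\tau$ and $s>1+2\tau$; this needs at least three different angles. In $\R^d$ with $d\ge3$ they showed that the analogue of \eqref{reg} holds for every projection, assuming only that the rotations generate a dense subgroup of $SO(d)$ \cite{JS1}. In the opposite direction, Rapaport \cite{Ra17} constructed a plane self-similar \emph{measure} with dense rotations and dimension greater than $1$ that has singular projections and discrete conditional measures in a residual set of directions. Singularity of one measure does not force the projections or sections of its support to be small, so this left open the questions for sets, including that of whether every projection has positive length (see \cite[Section 4]{BFVZ}).

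In this paper we show that, for every plane self-similar set with dense rotations and $s>1$, \emph{the exceptional directions form a set of Hausdorff dimension $0$} (Theorem \ref{main}). Compared with \cite{FJ15}, the $\epsilon$ is removed, the conclusion holds at almost every point of the projection, and no separation is required. We then show that \emph{dimension conservation in all directions is false}, even in the weak form \eqref{weak} and even for box dimension (Theorem \ref{example}). For instance, the attractor of the nine maps
\[
z\mapsto \frac{z+j+k\ri}{7+\ri},\qquad j,k\in\{0,1,2\},
\]
has dimension $1.12\ldots$, yet for a dense $G_\delta$ set of $\theta$ it is mapped injectively by $\pi_\theta$ onto a set of length zero. In general the exceptional set is either empty or residual (Proposition \ref{dichotomy}). Finally, \emph{every direction is regular if all the projections have interior points}, for example if $K$ is connected, under a condition on the rotation angles that holds when they are equal and also for almost every choice of angles (Theorem \ref{alldir}).

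The idea behind Theorem \ref{main} is to control a homogeneous subsystem simultaneously in all the directions that occur in the copies of $K$ of size $2^{-j}$. There are only polynomially many such directions, and this allows estimates that lose only a small power of $j$. An energy calculation then gives large sections, and a martingale argument spreads them over almost all of $\pi_\theta K$. The examples rest on the fact that all magnifications of $K$ stay close to one lattice. Theorem \ref{alldir} is proved by a random construction inside each section, which uses the intervals in the projections to get past the scales at which the subsystem leaves gaps.

We write $|A|$ for the diameter of $A$, and $\Hc^a_\infty$ for $a$-dimensional Hausdorff content. The letters $c$ and $C$ denote positive constants whose values may change from line to line.

\section{Estimates for projections of homogeneous measures}\label{secmeas}

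In this section we obtain quantitative information on the densities of projected measures outside small sets of directions. Let $\lambda=re^{\ri\phi}$, where $0<r<1$ and $\phi/\pi$ is irrational, and let $D\subset\C$ have $N\ge2$ elements. The \emph{uniform measure} of the IFS $\{\lambda z+d\}_{d\in D}$ is the law $\mu$ of $\sum_{j\ge0}\lambda^jX_j$, where the $X_j$ are independent and uniformly distributed on $D$. Put $\mu_\theta=\pi_\theta\mu$ and
\[
\widehat\mu(\xi)=\int e^{-2\pi\ri\Re(\bar\xi z)}\,d\mu(z),\qquad\text{so that}\qquad \widehat{\mu_\theta}(\omega)=\widehat\mu(\omega e^{\ri\theta})\quad(\omega\in\R).
\]
Let $s'=\log N/\log(1/r)$. Under SSC we have $\mu(B(z,\rho))\le C\rho^{s'}$, so if also $s'>1$ then
\begin{equation}\label{energy}
\iint|z-z'|^{-1}\,d\mu(z)\,d\mu(z')<\infty .
\end{equation}

The next two lemmas are known in substance, and we include their short proofs. The first uses the cocycle method of Nazarov, Peres and Shmerkin \cite{NPS}; compare \cite[Theorem 1.1]{GSSY}.

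\begin{lemma}\label{ltwo}
Assume \eqref{energy}. For each $\epsilon>0$ there is $C$ such that, for all $\theta$, all $0<\delta\le1$ and all $R\ge1$,
\[
\sum_{j\in\Z}\mu_\theta\big([j\delta,(j+1)\delta)\big)^2\le C\delta^{1-\epsilon}
\quad\text{and}\quad
\int_{|\omega|\le R}|\widehat{\mu_\theta}(\omega)|^2\,d\omega\le CR^\epsilon .
\]
\end{lemma}

\begin{proof}
Let $Z$ be the difference of two independent points with law $\mu$, and let $p_\theta(\delta)=\P(|\pi_\theta Z|\le\delta)$. For $y\in\R$, the event $|\pi_\theta Z-y|\le\delta$ allows at most four values for the difference between the indices of the grid intervals containing the two projected points. By the Cauchy--Schwarz inequality,
\begin{equation}\label{shift}
\P(|\pi_\theta Z-y|\le\delta)\le4\sum_j\mu_\theta\big([j\delta,(j+1)\delta)\big)^2\le4p_\theta(\delta).
\end{equation}
In particular $p_\theta(2\delta)\le8p_\theta(\delta)$. So, with $h(x)=\max(0,1-|x|)$, the positive continuous function
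$S_n(\theta)=r^{-n}\E\, h(r^{-n}\pi_\theta Z)$
is comparable to $r^{-n}p_\theta(r^n)$.

Separating the first $n$ digits, write $Z=U+\lambda^nZ'$, where $Z'$ is a copy of $Z$ independent of $U$. Then $\pi_\theta Z=\pi_\theta U+r^n\pi_{\theta-n\phi}Z'$. Let $\Delta$ be the diameter of the support of $\mu$. If $|\pi_\theta Z|\le r^{n+k}$ then $|\pi_\theta U|\le(1+\Delta)r^n$, and this last event has probability at most $p_\theta((1+2\Delta)r^n)$. Conditioning on $U$ and applying \eqref{shift} to $Z'$ gives
\[
S_{n+k}(\theta)\le C_1S_n(\theta)S_k(\theta-n\phi),
\qquad\text{whence}\qquad
S_{jk}(\theta)\le\prod_{l=0}^{j-1}C_1S_k(\theta-lk\phi),
\]
with $C_1\ge1$ independent of $n,k,\theta$.

The set of $\theta$ with $|\pi_\theta z|\le\delta$ has measure at most $C\delta/|z|$. So by \eqref{energy} the mean of $S_k$ over $\T$ is at most a constant $C_2$ independent of $k$, and by Jensen's inequality the mean of $\log S_k$ is at most $\log C_2$. Rotation by $k\phi$ is uniquely ergodic, so $\sup_\theta S_{jk}(\theta)\le(2C_1C_2)^j$ for all large $j$. Choosing $k$ with $2C_1C_2\le r^{-k\epsilon}$ gives $p_\theta(\delta)\le C\delta^{1-\epsilon}$. The first assertion now follows from \eqref{shift}. The second follows from
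\[
\int|\widehat{\mu_\theta}(\omega)|^2\,\widehat h(\omega/2R)\,d\omega=2R\,\E\, h(2R\pi_\theta Z)\le 2R\,p_\theta(1/2R),
\]
since $\widehat h\ge0$ everywhere and $\widehat h\ge4/\pi^2$ on $[-\frac12,\frac12]$.
\end{proof}

The second lemma is the Erd\H{o}s--Kahane argument, in the covering form that goes back to Kaufman \cite{Kau}. Related planar versions appear in \cite{SS,FJ15}.

\begin{lemma}\label{ek}
For each $a>0$ there is $b\in(0,1)$ such that, for all large $R$, the set
$\{\xi:|\xi|\le R,\ |\widehat\mu(\xi)|>R^{-b}\}$
can be covered by $R^a$ unit discs.
\end{lemma}

\begin{proof}
Let $v$ be the difference of two distinct elements of $D$. Write $u_j=\Re(\bar\xi v\lambda^j)=k_j+\epsilon_j$, with $k_j\in\Z$ and $|\epsilon_j|\le\frac12$. Since $\mu$ is an infinite convolution,
\[
|\widehat\mu(\xi)|\le\prod_{j\ge0}(1-c\epsilon_j^2).
\]
We have $u_j=Au_{j+1}-Bu_{j+2}$, where $A=2r^{-2}\Re\lambda$ and $B=r^{-2}$. Put $H=1+|A|+B$, and call $j$ \emph{large} if $|\epsilon_j|\ge1/(2H)$. Given $k_{j+1}$ and $k_{j+2}$, there are at most $H+1$ possibilities for $k_j$, and at most one if none of $j,j+1,j+2$ is large.

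Let $n$ be the least integer with $r^nR\le1$. For $\xi$ in the given set there are at most $Cbn$ large indices, and $(k_n,k_{n+1})$ takes a bounded number of values. The number of possible sequences $(k_0,\ldots,k_{n+1})$ is therefore at most
\[
C(H+1)^{3Cbn}\sum_{l\le Cbn}\binom{n+2}{l},
\]
which is at most $R^{a/2}$ if $b$ is small and $R$ is large. As $\lambda$ is not real, the real-linear map $\xi\mapsto(u_0,u_1)$ is invertible. Hence $(k_0,k_1)$ determines $\xi$ to within a bounded distance.
\end{proof}

We combine the lemmas by splitting $\mu$ into a convolution, as in \cite{Sh14,SS}. What matters below is that the sets $A_n$ shrink exponentially, while the losses off $A_n$ are subexponential.

\begin{proposition}\label{flat}
Suppose that SSC holds, that $s'>1$, and that $\mu$ is supported in the closed unit disc. For each $a\in(0,1]$ there are sets $A_n\subset\T$ with $\Hc^a_\infty(A_n)\le C2^{-an/2}$ and the following property. For each $\epsilon>0$, for all sufficiently large $n$ and all $\theta\notin A_n$:
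\begin{itemize}
\item[(i)] $\mu_\theta$ has a density $g_\theta$, and $\|g_\theta\|_2^2\le2^{\epsilon n}$;
\item[(ii)] there is a family of dyadic intervals $J$ of length $4^{-n}$, of total length at least $2^{-\epsilon n}$, each of which satisfies
$\Leb\{x\in J:g_\theta(x)<\tfrac1{16}\}\le|J|/n$.
\end{itemize}
\end{proposition}

\begin{proof}
Choose $k$ with $(k-1)s'/k>1$. Write $\mu=\nu*\eta$, where $\eta$ is the law of the sum of the terms $\lambda^jX_j$ with $j\equiv k-1\pmod k$, and $\nu$ is the law of the sum of the other terms. Both are uniform measures of systems with linear part $\lambda^k$. The system for $\nu$ has $N^{k-1}$ maps. It is conjugate by a translation to a subsystem of the $k$th iterate of the given IFS, so it satisfies SSC, and $\nu$ satisfies \eqref{energy}.

Let $b$ be given by Lemma \ref{ek} for $\eta$ and the exponent $a/2$, and put
\[
B_j=\{\theta:|\widehat\eta(\omega e^{\ri\theta})|>2^{-bj}\text{ for some }\omega\in[2^{j-1},2^j]\},\qquad A_n=\bigcup_{j>n}B_j .
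\]
The set $B_j$ is covered by $C2^{aj/2}$ arcs of length $2^{-j}$, which gives the bound on $\Hc^a_\infty(A_n)$. Let $\theta\notin A_n$. Lemma \ref{ltwo}, applied to $\nu$ with exponent $b$, gives
\[
\int_{|\omega|>2^n}|\widehat{\mu_\theta}(\omega)|^2\,d\omega\le\sum_{j>n}2^{-2bj}\,C2^{bj}\le C2^{-bn}.
\]
We may assume that $\epsilon<b$. Applying Lemma \ref{ltwo} to $\mu$ for the remaining frequencies shows that $\mu_\theta$ has a density $g=g_\theta$ with $\|g\|_2^2\le C2^{\epsilon n/2}$. This proves (i).

Let $g_J$ be the mean of $g$ on a dyadic interval $J$ of length $4^{-n}$. By Plancherel's theorem, splitting the frequencies at $2^n$,
\[
\sum_J\int_J|g-g_J|^2\le2\sup_{|y|\le4^{-n}}\|g-g(\cdot+y)\|_2^2\le C\big(4^{-n}\|g\|_2^2+2^{-bn}\big)\le C2^{-bn}.
\]
Since $g$ vanishes off $[-1,1]$, the intervals with $g_J\ge\frac18$ carry at least half of the mass. By the Cauchy--Schwarz inequality their total length is at least $1/(4\|g\|_2^2)\ge c2^{-\epsilon n/2}$. Those among them that fail the inequality in (ii) have $\int_J|g-g_J|^2\ge|J|/(256n)$, so have total length at most $Cn2^{-bn}$. Discarding these gives (ii) for large $n$.
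\end{proof}

\section{Sections outside a zero-dimensional set of directions}\label{secmain}

We now turn to an IFS \eqref{ifs} with dense rotations, whose attractor $K$ has dimension $s>1$. After a change of coordinates we may assume that $0\in K$ and $|K|=1$. For a finite word $w$ in the letters $1,\ldots,m$, let $f_w=r_wO_w\cdot+a_w$ be the corresponding composition, let $K_w=f_w(K)$, and let $|w|$ be the length of $w$. Given $\theta$, define $\theta_w$ by $e^{\ri\theta_w}=O_w^{-1}e^{\ri\theta}$, and let $T_wx=\pi_\theta a_w+r_wx$. Then $\pi_\theta\circ f_w=T_w\circ\pi_{\theta_w}$. Consequently the Borel sets
\[
G_\theta(t)=\{x:\dim_HK_{\theta,x}\ge t\}\qquad(t>0)
\]
satisfy
\begin{equation}\label{copy}
T_w\big(G_{\theta_w}(t)\big)\subset G_\theta(t).
\end{equation}

We record three elementary facts.

\begin{itemize}
\item[(F1)] \emph{If $x\in\pi_\theta K_w$ and $0<\rho\le r_w$, then there is a proper extension $w'$ of $w$ with $r_{w'}\ge c\rho$ such that the $r_{w'}$-neighbourhood of $\pi_\theta K_{w'}$ lies in $[x-\rho,x+\rho]$.} Indeed, follow a coding of a point of $K_w$ above $x$ until $r_{w'}\le\rho/2$ for the first time.
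\smallskip

\item[(F2)] \emph{Words of length at most $n$ give $O(n^m)$ different values of $r_w$ and $O(n^m)$ different values of $O_w$.} Indeed, write each $O_i$ as a rotation by some angle $\alpha_i$, possibly composed with one fixed reflection. Then $O_w$ has the same form, with angle $\sum k_i\alpha_i$ for integers $|k_i|\le n$.
\smallskip

\item[(F3)] \emph{Some $O_w$ is a rotation of infinite order. Hence, for each open arc $U\subset\T$, there is a finite set of words such that every $\theta$ has $\theta_w\in U$ for some $w$ in this set.} The first claim is clear if some $O_i$ has infinite order. Otherwise the $O_w$ form a group, whose rotation subgroup is infinite, abelian and finitely generated. The second claim follows by compactness.
\end{itemize}

The following approximation lemma is a version of results of Peres and Shmerkin \cite[Proposition 6]{PS} and Farkas \cite[Proposition 1.8]{Far}.

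\begin{lemma}\label{sub}
For each $t<s-1$ there is a set $W$ of $N$ words such that the sets $K_u$, $u\in W$, are disjoint, the maps $f_u$, $u\in W$, have a common linear part $\lambda=re^{\ri\phi}$ with $\phi/\pi$ irrational, and $s'=\log N/\log(1/r)>t+1$.
\end{lemma}

\begin{proof}
Fix $s''\in(t+1,s)$. For small $\rho$, the set $K$ contains at least $\rho^{-s''}$ points that are $3\rho$-separated. Each lies in some $K_w$ with $c\rho\le r_w\le\rho$, and these sets $K_w$ are disjoint. By (F2), at least $c\rho^{-s''}(\log(1/\rho))^{-2m}$ of the maps $f_w$ have the same linear part. If it reverses orientation, append to all these words a letter that reverses orientation. If the resulting rotation has finite order, append also the word from (F3). Disjointness is preserved, and the common ratio changes by a bounded factor. Now take $\rho$ small.
\end{proof}

Given such a $W$, we write $K'\subset K$ for the attractor of $\{f_u\}_{u\in W}$ and $\mu$ for its uniform measure. Proposition \ref{flat} applies to $\mu$. The next lemma turns bounds on the densities $g_\psi$ of the measures $\mu_\psi$ into lower bounds for sections.

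\begin{lemma}\label{slice}
Let $0<t<s'-1$. Suppose that $\mu_{\psi-k\phi}$ has a density with $\|g_{\psi-k\phi}\|_2^2\le Ck$ for all large $k$. Then $\mu_\psi$ has a density $g_\psi$, and almost every $x$ with $g_\psi(x)>0$ belongs to $G_\psi(t)$.
\end{lemma}

\begin{proof}
Let $k$ be large, and for $u\in W^k$ put $K'_u=f_u(K')$. The restriction of $\mu$ to $K'_u$ is $N^{-k}f_u\mu$, so its image under $\pi_\psi$ has density
\[
h_u(x)=(Nr)^{-k}g_{\psi-k\phi}\big(r^{-k}(x-\pi_\psi a_u)\big).
\]
Thus $\mu_\psi$ has density $g_\psi=\sum_uh_u$. The conditional measures $\mu^x$ of $\mu$ on the lines $\pi_\psi^{-1}x$ satisfy $g_\psi(x)\mu^x(K'_u)=h_u(x)$ almost everywhere, so
\[
\int g_\psi(x)^2\sum_{u\in W^k}\mu^x(K'_u)^2\,dx=(Nr)^{-k}\|g_{\psi-k\phi}\|_2^2\le Ck\,r^{k(s'-1)} .
\]
Multiply by $r^{-kt}$ and sum over all large $k$. Using SSC, for almost every $x$ with $g_\psi(x)>0$ we get
\[
\iint|z-z'|^{-t}\,d\mu^x(z)\,d\mu^x(z')\le C\sum_{k\ge0}r^{-kt}\sum_{u\in W^k}\mu^x(K'_u)^2<\infty .
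\]
As $\mu^x$ is a probability measure on $K_{\psi,x}$, this section has dimension at least $t$.
\end{proof}

We also need two standard observations.

\begin{lemma}\label{easy}
Let $\theta\in\T$.
\begin{itemize}
\item[(i)] $\overline{\dim}_BK_{\theta,x}\le s-1$ for almost all $x$.
\item[(ii)] If $\inf_w\Leb(G_{\theta_w}(t))>0$, then almost every $x\in\pi_\theta K$ lies in $G_\theta(t)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Every self-similar set has equal Hausdorff and box dimensions \cite{Fa89}. Take a mesh of squares of side $2^{-n}$ aligned with $\theta$, and let $M_n(x)$ be the number of squares meeting $K_{\theta,x}$. For $\epsilon>0$ we have $\int M_n\le C2^{n(s-1+\epsilon)}$, so $\sum_n2^{-n(s-1+2\epsilon)}M_n(x)<\infty$ almost everywhere.

(ii) By (F1) and \eqref{copy}, $G_\theta(t)$ occupies a fixed proportion of every small interval centred in $\pi_\theta K$. Hence $\pi_\theta K\setminus G_\theta(t)$ has no Lebesgue density points.
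\end{proof}

Density arguments like (ii) are used in \cite{Ra20,JS1}, where bounds uniform in the direction are available. Section \ref{secex} shows that such bounds fail in general. In the proof of the main theorem we therefore replace (ii) by an argument that tolerates slowly decaying proportions.

\begin{theorem}\label{main}
Let $K$ be the attractor of an IFS of contracting similarities of the plane with dense rotations, and suppose that $s=\dim_HK>1$. There is a set $E\subset\T$ with $\dim_HE=0$ such that, for every $\theta\notin E$, we have $\Leb(\pi_\theta K)>0$ and
\[
\dim_H(K\cap\pi_\theta^{-1}x)=\dim_B(K\cap\pi_\theta^{-1}x)=s-1\quad\text{for $\Leb$-almost all }x\in\pi_\theta K .
\]
\end{theorem}

\begin{proof}
For $0<t<s-1$, let $E_t$ be the set of $\theta$ such that $\Leb(\pi_\theta K)=0$ or $\Leb(\pi_\theta K\setminus G_\theta(t))>0$. By Lemma \ref{easy}(i) it is enough to show that $\dim_HE_t=0$, since we may then take the union over a sequence $t\nearrow s-1$.

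Fix $t$ and $a\in(0,1]$. Take $W$ from Lemma \ref{sub} and the sets $A_n$ from Proposition \ref{flat}. Put
\[
\kappa=2(m+2)/a,\qquad \epsilon=1/(2\kappa),\qquad n(j)=\lceil\kappa\log_2j\rceil,
\]
so that $2^{\epsilon n(j)}\le2j^{1/2}$. Define
\[
Z_j=\{\theta:\theta_w\in A_{n(j)}\text{ for some word $w$ with }r_w\ge2^{-j}\}.
\]
By (F2), $Z_j$ is a union of $O(j^m)$ isometric copies of $A_{n(j)}$. Hence $\Hc^a_\infty(Z_j)\le Cj^{-2}$, and $Z=\limsup_jZ_j$ has dimension at most $a$. As $a$ is arbitrary, it suffices to prove that $E_t\subset Z$. Let $\theta\notin Z$.

For any word $w$ and any $u\in W^k$ we have $\theta_{wu}=\theta_w-k\phi$ and $r_{wu}=r_wr^k$. Use $\theta\notin Z_j$ with $j=\lceil-\log_2(r_wr^k)\rceil$. Proposition \ref{flat}(i) gives $\|g_{\theta_w-k\phi}\|_2^2\le Ck^{1/2}$ for large $k$, where $C$ may depend on $w$. By Lemma \ref{slice} and \eqref{copy},
\begin{equation}\label{contain}
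\text{almost every point of }T_w\{g_{\theta_w}>0\}\text{ lies in }G_\theta(t),\ \text{ for every word }w .
\end{equation}
In particular $\Leb(\pi_\theta K)>0$.

Let $Y=\pi_\theta K\setminus G_\theta(t)$, and suppose for a contradiction that $\Leb(Y)>0$. Let $y_j(x)$ be the proportion of the dyadic interval of length $2^{-j}$ containing $x$ that is occupied by $Y$. Take $j$ large, and let $I$ be such an interval on which $y_j>\frac23$. Then $Y$, and so $\pi_\theta K$, meets the middle third of $I$. By (F1) there is a word $w$ with $r_w\ge2^{-j-j_0}$ such that the $r_w$-neighbourhood of $\pi_\theta K_w$ lies in $I$; here the integer $j_0$ depends only on the IFS.

Let $n=n(j+j_0)$, so that $\theta_w\notin A_n$. Apply $T_w$ to the intervals given by Proposition \ref{flat}(ii) for the direction $\theta_w$. We obtain non-overlapping intervals $J\subset I$ of length $r_w4^{-n}$ and of total length at least $cj^{-1/2}|I|$. By \eqref{contain}, each satisfies $\Leb(Y\cap J)\le|J|/n$.

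Put $\ell=\ell(j)=j+j_0+2n+4$. The union $J'$ of the dyadic intervals of length $2^{-\ell}$ contained in $J$ has length at least $\frac78|J|$. Therefore
\[
\int_{J'}(y_j-y_\ell)\ge\Big(\frac23\cdot\frac78-\frac1n\Big)|J|\ge\frac{|J|}2,
\qquad\text{and so}\qquad
\int_{J'}(y_j-y_\ell)^2\ge\frac{|J|}4 .
\]
By the density theorem, $\Leb\{y_j>\frac23\}\ge\Leb(Y)/2$ for large $j$. Summing over $J$ and $I$ gives
\[
\|y_{\ell(j)}-y_j\|_2^2\ge cj^{-1/2}\Leb(Y)\qquad\text{for all large }j .
\]
Take $j_1$ large and let $j_{k+1}=\ell(j_k)$. Since $\ell(j)-j=O(\log j)$, we have $j_k=O(k\log k)$, so $\sum_kj_k^{-1/2}=\infty$. But the martingale differences $y_{j_{k+1}}-y_{j_k}$ are orthogonal, so the sum of their squared norms is at most $\Leb(Y)<\infty$. This contradiction shows that $\theta\notin E_t$.
\end{proof}

\section{Self-similar sets with injective projections}\label{secex}

We next show that exceptional directions do occur, and that in these directions the sections can be as small as possible. The use of algebraic integers and Baire category to produce bad directions follows \cite{NPS,Ra17}, where it yields measures whose Fourier transforms do not decay. Here we confine the set itself to a small part of a torus, in the manner of Rajchman's $H$-sets from the theory of trigonometric series.

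\begin{theorem}\label{example}
Let $b,M\ge2$ be integers and let $\beta=b+\ri$. Suppose that $2\sqrt2(M-1)<|\beta|-1$, and let $K$ be the attractor of the IFS
\[
\big\{z\mapsto(z+j+k\ri)/\beta:\ j,k\in\{0,\ldots,M-1\}\big\}.
\]
This IFS has dense rotations and satisfies SSC, and $\dim_HK=2\log M/\log|\beta|$. There is a dense $G_\delta$ set $\Omega\subset\T$ such that, for every $\theta\in\Omega$,
\[
\pi_\theta\text{ is injective on }K\qquad\text{and}\qquad\Leb(\pi_\theta K)=0 .
\]
\end{theorem}

\begin{proof}
The only roots of unity in $\mathbb Q(\ri)$ are $\pm1,\pm\ri$, and $\beta/\bar\beta=(b^2-1+2b\ri)/(b^2+1)$ is none of these. So $\gamma=\arg\beta$ is an irrational multiple of $\pi$. The points of $K$ are the sums $\sum_{n\ge1}d_n\beta^{-n}$ with digits $d_n$ of the form $j+k\ri$. Hence
\[
|K|\le\frac{\sqrt2(M-1)}{|\beta|-1}<\frac12 .
\]
The translates of $K$ by Gaussian integers are therefore disjoint, which gives SSC and the value of the dimension.

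Since $\beta\in\Z[\ri]$, we have $\beta^nK\subset\Z[\ri]+K$ for all $n\ge0$. Write $\beta^ne^{\ri\theta}=p_n+\ri q_n$. Write a point of $K$ as $z=(x+\ri y)e^{\ri\theta}$, so that $x=\pi_\theta z$. Taking the real part of $\beta^nz$ gives
\begin{equation}\label{lattice}
p_nx-q_ny\in\Z+H\qquad(z\in K,\ n\ge0),
\end{equation}
where $H$ is a fixed interval of length less than $\frac12$ containing $\Re K$.

Let $\Omega$ be the set of $\theta$ for which the sequence $q_n=|\beta|^n\sin(\theta+n\gamma)$ is dense in $\R$. If $V$ is a non-empty open interval, the set of $\theta$ with $q_n\in V$ for some $n$ is open. It is also dense. Indeed, given an arc $U$, there are arbitrarily large $n$ with $-n\gamma$ in the middle third of $U$, and then $q_n$ takes on $U$ every value in $[-c|\beta|^n,c|\beta|^n]$, where $c$ depends only on $U$. Letting $V$ run over the intervals with rational endpoints shows that $\Omega$ is a dense $G_\delta$ set.

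Let $\theta\in\Omega$. Suppose that two points of $K$ have the same $x$ and have second coordinates $y\ne y'$. By \eqref{lattice}, $\dist(q_n(y-y'),\Z)\le|H|<\frac12$ for all $n$. This is impossible, since the numbers $q_n(y-y')$ are dense in $\R$. Thus $\pi_\theta$ is injective on $K$.

Finally, choose a sequence of $n\to\infty$ along which $q_n\to0$. Then $|p_n|\to\infty$. As $y$ is bounded on $K$, \eqref{lattice} shows that $p_n\pi_\theta K\subset\Z+H'$ for all large $n$ in this sequence, where $H'$ is an interval of length $\frac12$. Letting $n\to\infty$ gives $\Leb(I\cap\pi_\theta K)\le\frac12|I|$ for every interval $I$. By the density theorem, $\Leb(\pi_\theta K)=0$.
\end{proof}

Taking $b=7$ and $M=3$ gives the example in the introduction, of dimension $\log9/\log\sqrt{50}>1$. Taking $M=\lfloor b^{\sigma/2}\rfloor$ with $1<\sigma<2$ and $b\to\infty$ gives dimensions that are dense in $[1,2]$. For $\theta\in\Omega$ no section contains more than one point, so both \eqref{weak} (for $\epsilon<s-1$) and \eqref{dc} fail, whether sections are measured by Hausdorff or by box dimension. In particular, the convex hull condition in \cite{FJ15} cannot simply be dropped. Moreover, the set $E$ in Theorem \ref{main} cannot in general be taken to be countable, or meagre, or of packing dimension less than $1$.

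The residual exceptional set is not special to these examples.

\begin{proposition}\label{dichotomy}
Let $K$ be as in Theorem \ref{main}. Either every direction is regular and $\inf_\theta\Leb(\pi_\theta K)>0$, or there are $t<s-1$ and a dense $G_\delta$ set of $\theta$ for which $\dim_HK_{\theta,x}\le t$ for almost all $x$.
\end{proposition}

\begin{proof}
We use the normalisation of Section \ref{secmain}. For $0<t<s-1$ put $F_t(\theta)=\int\Hc^t_\infty(K_{\theta,x})\,dx$. An open set containing a section of $K$ contains all nearby sections, so the integrand is upper semicontinuous in $(\theta,x)$. It is at most $1$ and vanishes for $|x|>1$, so $F_t$ is upper semicontinuous by Fatou's lemma.

If for some $t$ all the closed sets $\{F_t\ge1/k\}$ are nowhere dense, then $F_t$ vanishes on a dense $G_\delta$ set, and the second alternative holds. Otherwise each $F_t$ is bounded away from $0$ on some arc. Since $F_t(\theta)\ge r_w^{1+t}F_t(\theta_w)$, (F3) shows that $\inf_\theta F_t(\theta)>0$. As $\Leb(G_\theta(t))\ge F_t(\theta)$, the first alternative follows from Lemma \ref{easy}.
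\end{proof}

\section{Sections in every direction}\label{secall}

In the examples above, dimension conservation fails because of gaps in the projections. We now show that, for a large class of rotation angles, gaps are the only obstruction. We keep the notation of Section \ref{secmain} and take orientation-preserving maps $f_i(z)=r_ie^{\ri\alpha_i}z+a_i$. Thus $\theta_w=\theta-\alpha_w$, where $\alpha_w$ is the sum of the angles of the letters of $w$. We assume one of the following conditions, each of which implies dense rotations.
\begin{itemize}
\item[(A)] $\alpha_i=k_i\alpha$ for positive integers $k_i$, where $\alpha/\pi$ is irrational.
\item[(B)] There are $c,\kappa>0$ such that $\dist(\sum n_i\alpha_i,\pi\Z)\ge c(\sum n_i)^{-\kappa}$ for all non-negative integers $n_1,\ldots,n_m$, not all zero.
\end{itemize}
Condition (A) covers all homogeneous systems with an irrational rotation, and (B) holds for Lebesgue almost all $(\alpha_1,\ldots,\alpha_m)$. In both cases there are $a\in(0,1]$ and $C$ such that, for every $\theta$, every infinite word $i_1i_2\ldots$ and every arc $U$,
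\begin{equation}\label{freq}
\limsup_{k\to\infty}\frac1k\#\{j\le k:\theta_{i_1\ldots i_j}\in U\}\le C|U|^a .
\end{equation}
Under (A) this follows from equidistribution, since the $\alpha_{i_1\ldots i_j}$ with $j\le k$ are distinct multiples $l\alpha$ with $1\le l\le k\max_ik_i$. Under (B), successive visits to $U$ are at least $(c/|U|)^{1/\kappa}$ apart.

Suppose throughout this section that every $\pi_\theta K$ has non-empty interior. The closed sets $\{\theta:J\subset\pi_\theta K\}$, where $J$ runs over the non-degenerate intervals with rational endpoints, cover $\T$. By Baire's theorem one of them contains an arc. By (F3) there is therefore $d_0>0$ such that every $\pi_\theta K$ contains an interval of length $d_0$. With $\theta$ fixed, call a pair $(w,I)$, consisting of a word and an interval, \emph{admissible} if
\[
I\subset\pi_\theta K_w\qquad\text{and}\qquad|I|\ge d_0r_w .
\]

The first lemma restores admissibility at a bounded average cost in scale.

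\begin{lemma}\label{fill}
There is a constant $C_0$, depending only on the IFS, with the following property. Any non-degenerate interval $I\subset\pi_\theta K_w$ can be partitioned, up to a null set, into countably many intervals $I'$, each forming an admissible pair $(w',I')$ with a proper extension $w'$ of $w$, such that
\[
\sum_{I'}|I'|\big(1+\log(|I|/|I'|)\big)^2\le C_0|I| .
\]
\end{lemma}

\begin{proof}
Apply (F1) at the midpoint of an interval $J\subset I$, with $\rho=|J|/6$. This gives an admissible pair $(w',I')$ with $I'$ in the middle third of $J$ and $|I'|\ge c|J|$. Start with $J=I$, remove $I'$, and repeat in each of the two remaining intervals. After $k$ rounds the remaining intervals have total length at most $(1-c)^k|I|$, and each has length at least $3^{-k}|I|$. So the intervals removed in the next round have total length at most $(1-c)^k|I|$ and satisfy $|I'|\ge c3^{-k}|I|$. Now sum over $k$.
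\end{proof}

The second lemma provides branching. Let $W$, $N$, $r$, $\phi$ and $\mu$ come from Lemma \ref{sub}, and let the sets $A_n$ come from Proposition \ref{flat}, with $a$ as in \eqref{freq}.

\begin{lemma}\label{branch}
For all large $n$ there is $\delta>0$ such that the following holds for all large $q$. If $\dist(\psi,\T\setminus A_n)<\delta r^q/8$, then there is an interval $J$ of length $4^{-n}$, contained in the $1$-neighbourhood of $\pi_\psi K$ and divided into equal cells of length $h\in[\delta r^q/2,\delta r^q]$, such that all but a proportion $5/n$ of the cells $Q$ satisfy
\begin{equation}\label{rich}
\#\{u\in W^q:Q\subset\pi_\psi K_u\}\ge\delta(Nr)^q/256 .
\end{equation}
\end{lemma}

\begin{proof}
We first estimate the mass near the boundary $\partial_\psi$ of $\pi_\psi K$, for an arbitrary direction $\psi$. Let $J_0$ be an interval of length at most $1$. If its middle third meets $\partial_\psi$, then by (F1) it contains an open interval of length $c|J_0|$ lying in $\pi_\psi K$, and hence missing $\partial_\psi$. So for a large integer $b$, independent of $\psi$, every $b$-adic interval of length at most $1$ has a child that misses $\partial_\psi$. It follows that the $\delta$-neighbourhood of $\partial_\psi$ meets at most $C\delta^{\sigma-1}$ grid intervals of length $\delta$, for some $\sigma>0$. By the Cauchy--Schwarz inequality and Lemma \ref{ltwo} with $\epsilon=\sigma/2$,
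\begin{equation}\label{bdry}
\mu_\psi\{x:\dist(x,\partial_\psi)\le\delta\}\le C\delta^{\sigma/4}\qquad\text{for all }\psi .
\end{equation}
Given $n$, choose $\delta\in(0,1)$ so that the right-hand side is at most $4^{-n}/(128n)$.

Now let $\psi_0\notin A_n$ satisfy $|\psi-\psi_0|<\delta r^q/8$. Let $J$ be one of the intervals in Proposition \ref{flat}(ii) for $\psi_0$. It meets $\pi_{\psi_0}K$, so it lies in the $1$-neighbourhood of $\pi_\psi K$. For large $q$ we can divide it into half-open cells of a length $h$ as stated. Since $|\pi_\psi-\pi_{\psi_0}|<h/4$ on $K$, the mass $\mu_\psi(Q)$ is at least the $\mu_{\psi_0}$-mass of the middle half of $Q$. This is at least $h/64$, unless $g_{\psi_0}<\frac1{16}$ on more than a quarter of $Q$. Hence $\mu_\psi(Q)\ge h/64$ for all but a proportion $4/n$ of the cells.

Write $\mu=\sum_{u\in W^q}N^{-q}f_u\mu$, and let $e(Q)$ be the contribution to $\mu_\psi(Q)$ of the words $u$ with $Q\not\subset\pi_\psi K_u$. If $u$ is such a word, $z\in K'$ and $\pi_\psi f_u(z)\in Q$, then $\pi_{\psi-q\phi}z$ lies within $\delta$ of $\partial_{\psi-q\phi}$. So \eqref{bdry} gives $\sum_Qe(Q)\le|J|/(128n)$, and $e(Q)\le h/128$ for all but a proportion $1/n$ of the cells. If a cell satisfies both estimates, the words with $Q\subset\pi_\psi K_u$ contribute at least $h/128$ to its mass. Each contributes at most $N^{-q}$, which gives \eqref{rich}.
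\end{proof}

\begin{theorem}\label{alldir}
Let $K$ be the attractor of an IFS $\{r_ie^{\ri\alpha_i}z+a_i\}_{i=1}^m$ satisfying {\rm(A)} or {\rm(B)}, with $s=\dim_HK>1$. Suppose that every projection of $K$ has non-empty interior; this holds if $K$ is connected or has the same projections as its convex hull. Then, for every $\theta$,
\[
\dim_H(K\cap\pi_\theta^{-1}x)=\dim_B(K\cap\pi_\theta^{-1}x)=s-1\quad\text{for $\Leb$-almost all }x\in\pi_\theta K .
\]
\end{theorem}

\begin{proof}
Fix $0<t<t'<s-1$, and take $W$ from Lemma \ref{sub} with $s'-1>t'$. By Lemma \ref{easy} it is enough to show that $\Leb(G_\theta(t))\ge d_0$ for every $\theta$. We shall choose $n$ large, then take $\delta$ from Lemma \ref{branch}, and then choose $q$ large.

If $(w,I)$ is admissible, (F1) gives an extension $w^*=wv$ with $r_{w^*}\ge c|I|$ such that the $r_{w^*}$-neighbourhood of $\pi_\theta K_{w^*}$ lies in the middle third of $I$. By admissibility, $|v|\le v_0$ for a constant $v_0$ depending only on the IFS. Let
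\[
B=\big\{\psi\in\T:\dist(\psi-\alpha_v,\T\setminus A_n)\ge\delta r^q/8\text{ for some word $v$ with }|v|\le v_0\big\}.
\]
This set is compact and is contained in a bounded number of rotated copies of $A_n$. It can therefore be covered by \emph{finitely} many open arcs $U$ with $\sum|U|^a\le C2^{-an/2}$. By \eqref{freq}, the prefixes $w$ of any infinite word satisfy $\theta_w\in B$ with upper frequency at most $C2^{-an/2}$, where $C$ does not depend on $n$ or $q$.

Let $w_0$ be the empty word, let $I_0\subset\pi_\theta K$ be an interval of length $d_0$, and choose $x$ uniformly at random in $I_0$. We construct admissible pairs $(w_k,I_k)$ with $x\in I_k$. Given $(w,I)=(w_{k-1},I_{k-1})$, the $k$th step is of one of two kinds.

\smallskip
\emph{Idle step.} If $\theta_w\in B$, apply Lemma \ref{fill} to $w$ and $I$, and let $(w_k,I_k)$ be the resulting pair whose interval contains $x$.

\smallskip
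\emph{Active step.} If $\theta_w\notin B$, then Lemma \ref{branch} applies to $\psi=\theta_{w^*}$. The interval $T_{w^*}J$ lies in the middle third of $I$. Partition $I$ into the images of the cells of $J$ and the two outer intervals. Suppose that $x\in T_{w^*}Q$ for a cell $Q$ satisfying \eqref{rich}. Then choose $u$ uniformly at random from the words counted in \eqref{rich}, and apply Lemma \ref{fill} to the word $w^*u$ and the interval $T_{w^*}Q$. Otherwise apply Lemma \ref{fill} to $w$ and the piece of the partition containing $x$. In either case $(w_k,I_k)$ is the resulting pair whose interval contains $x$.
\smallskip

All choices other than those of $x$ and $u$ are made by fixed rules. The distribution of $u$ depends on $x$ only through its cell. Hence, conditional on the first $k$ steps, $x$ is uniformly distributed on $I_k$.

Let $X_k=\log(|I_{k-1}|/|I_k|)$. Let $Y_k$ be the logarithm of the number of words from which $u$ is chosen at step $k$, with $Y_k=0$ if no choice is made. Write $\E_k$ for expectation conditional on the first $k-1$ steps, and put $L=q\log(1/r)$. At an idle step, $Y_k=0$ and $\E_kX_k\le C_0$. At an active step, $x$ falls in $T_{w^*}J$ with conditional probability $p\ge c4^{-n}$. The images of the cells have length at least $c\delta r^q|I|$, and the outer intervals have length at least $|I|/3$. Since $Nr=r^{1-s'}$, Lemmas \ref{fill} and \ref{branch} give
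\[
\E_kX_k\le pL+C(n),\qquad\E_kY_k\ge p(1-5/n)\big((s'-1)L-C(n)\big),
\]
where $C(n)$ does not depend on $q$. Take $n$ large enough that $(1-5/n)(s'-1)>t'$. If $q$ is then large enough, $\E_k(Y_k-t'X_k)\ge0$ at every active step.

By Lemma \ref{fill}, the conditional second moments of $X_k$ and $Y_k$ are bounded. So almost surely $X_k=o(k)$ and, by the strong law of large numbers for martingale differences,
\[
\sum_{j\le k}Y_j\ge t'\sum_{j\le k}X_j-t'C_0b_k-o(k),
\]
where $b_k$ is the number of idle steps among the first $k$. Put $\Lambda_k=\log(1/r_{w_k})$. By admissibility, $\sum_{j\le k}X_j=\Lambda_k+O(1)$. The words $w_k$ are distinct prefixes of one infinite word, so
\[
k\le|w_k|\le C\Lambda_k\qquad\text{and}\qquad b_k\le\big(C2^{-an/2}+o(1)\big)|w_k|,
\]
with $C$ independent of $n$ and $q$. If $n$ was chosen large enough, it follows that almost surely
\begin{equation}\label{rate}
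\sum_{j\le k}Y_j\ge t\Lambda_k\ \text{ for all large }k,\qquad\text{and}\qquad\Lambda_{k+1}/\Lambda_k\to1 .
\end{equation}

Let $z$ be the point of $\bigcap_kK_{w_k}$. Since $x\in\pi_\theta K_{w_k}$ for all $k$, we have $z\in K_{\theta,x}$. Let $\nu_x$ be the law of $z$ given $x$. The compact sets $K_u$, $u\in W^q$, are disjoint. So two runs of the construction with the same $x$ that first differ at step $j$ produce points at distance more than $c_qr_{w_{j-1}}$, for a constant $c_q>0$. Therefore
\[
\nu_x\big(B(z,c_qr_{w_k})\big)\le\exp\Big(-\sum_{j\le k}Y_j\Big),
\]
the right-hand side being the probability, given $x$, of repeating the first $k$ steps. By \eqref{rate} and Fubini's theorem, for almost every $x\in I_0$ the lower local dimension of $\nu_x$ is at least $t$ at $\nu_x$-almost every point. Thus almost every $x\in I_0$ belongs to $G_\theta(t)$, as required.
\end{proof}

\section{Further remarks}

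\noindent 1. The conclusion of Theorem \ref{main} also holds when the $O_i$ generate a finite group, where it follows quickly from known results. The proof of Lemma \ref{sub} then gives a strongly separated homogeneous subsystem without rotations, of dimension $s'>t+1$. By \cite[Theorem B]{SS}, its uniform measure has absolutely continuous projections outside a set of directions of Hausdorff dimension $0$. By \cite[Corollary 1.1]{FJ14}, in the remaining directions almost all conditional measures have dimension $s'-1$. Each $\theta$ gives only finitely many directions $\theta_w$, so Lemma \ref{easy} completes the argument. Thus the exceptional set has Hausdorff dimension $0$ for \emph{every} plane self-similar set of dimension greater than $1$.
\medskip

\noindent 2. We have not characterised the systems that have exceptional directions. By \cite{Ra20}, the linear part $\lambda$ of a homogeneous example with SSC and dense rotations must lie in a fixed set of dimension $0$. Must $\lambda$ be algebraic? We also do not know whether the second alternative in Proposition \ref{dichotomy} can occur when every projection has positive length.
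\medskip

\noindent 3. Conditions (A) and (B) enter Theorem \ref{alldir} only through dense rotations and \eqref{freq}, and we have not been able to remove them. They exclude, for example, systems containing rotations by both $\alpha$ and $-\alpha$, for which the idle steps might return repeatedly to the same direction. So the question in \cite{FJ15} of replacing lower box dimension by Hausdorff dimension under the convex hull condition is answered here, in the plane, only for angles satisfying (A) or (B).

\end{document}
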